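# Einstein extensions, nilsolitons and solvmanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alekseevsky and Nikolayevsky found arithmetic restrictions on the eigenvalues of $D$ when $du^2+(\exp uD)^*g$ is an Einstein metric on $\mathbb R\times N$. We show that if $N$ is closed and $D$ is invertible, then every tangent space of $N$ is canonically a nilsoliton Lie algebra, and $D$ is a multiple of its Einstein derivation. In particular $D$ is definite, and their hypothesis $\operatorname{Tr}D\ne0$ is unnecessary. The same holds locally if $D$ has no pair of opposite eigenvalues or if $\dim N\le4$. We also answer their question on Lie groups: every Einstein extension of simply connected homogeneous data is an Einstein solvmanifold.

## 1. Introduction

Let $(N^n,g)$ be a connected Riemannian manifold and $D\neq0$ a field of symmetric endomorphisms. Put $g^u=g(e^{uD}\cdot,e^{uD}\cdot)$. The *extension* of $(N,g,D)$ is $M=\mathbb R\times N$ with the metric $du^2+g^u$. Write $\tau=\operatorname{Tr}D$ and $\lambda=\operatorname{Tr}D^2$. By [AN, Theorem 1], $M$ is Einstein if and only if $D$ has constant eigenvalues and
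$$\operatorname{div}D=0,\qquad \operatorname{Ric}(g^u)=\tau D-\lambda\quad\text{for all }u.\tag{1}$$
The Einstein constant is then $-\lambda$. **Throughout, $M$ is assumed to be Einstein.**

### Previous results

The best results I know of are those of Alekseevsky and Nikolayevsky [AN].

* If $\det D\ne0$, the eigenvalues satisfy a convex cone condition. If also $\tau\ne0$, they are integers up to scale, with finitely many possibilities for each $n$ [AN, Theorem 2].
* These conditions allow indefinite spectra. For $n=4$ they leave nine candidates, of which $(-1,1,1,2)$ and $(-1,1,2,3)$ are indefinite [AN, Remark 4]. Remark 5 of [AN] asks whether the hypothesis $\tau\neq0$ can be removed, and notes that $(\pm1,\pm2,\pm3)$ satisfies the cone condition.
* The authors ask whether $M$ is an Einstein solvmanifold whenever $N$ is a Lie group and $g,D$ are left-invariant. They prove this when the Killing form is nonnegative, and for certain orthogonal semidirect products of an abelian and a nilpotent algebra [AN, Theorem 6].

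The later structure theorems of Böhm–Lafuente [BL] and Martinez Wagner [MW] require a connected group acting cocompactly on the Einstein manifold. No such group is given on $M$, even when $N$ is homogeneous.

### New results

Let $V_p=\ker(D-p)$, let $P_p$ be the orthogonal projection onto $V_p$, and let $V=\operatorname{im}D$. For sections $X$ of $V_p$ and $Y$ of $V_r$, define the tensor
$$\nu(X,Y)=P_{p+r}[X,Y]\ \text{ if }pr\ne0,\qquad \nu(X,Y)=0\ \text{ if }pr=0 .$$
Say that the extension is **of nilsoliton type** if, at every $x\in N$, $(V_x,\nu,g)$ is a nilpotent metric Lie algebra with Ricci operator $\tau D-\lambda$.

Since $D$ is a derivation of $\nu$, such an algebra is a nilsoliton. The nonzero eigenvalues of $D$ then form the eigenvalue type of an Einstein solvmanifold. In particular they have one sign, $\tau\ne0$, and they are positive integers up to a common factor [H, Theorem 4.14].

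Consider the following condition. It holds for every closed $N$, with $G$ trivial.

**(U)** A closed unimodular group $G$ of isometries of $N$ preserves $D$, and $N/G$ is compact.

**Theorem A.** *Suppose $\det D\ne0$. The extension is of nilsoliton type in each of the following cases:*

*(a) no two eigenvalues of $D$ sum to zero;*

*(b) $n\le4$;*

*(c) $N$ is closed, or more generally (U) holds;*

*(d) $N$ is complete and $M$ has bounded curvature.*

Cases (a) and (b) are purely local. Every simply connected nilsoliton, with its suitably scaled derivation, satisfies (1), (a), (U) and (d). So in each of the four cases, the spectra that occur are *exactly* those of nilsolitons. For $n=4$ there are three nilpotent Lie algebras, and exactly three of the nine candidates occur:
$$(1,1,1,1),\qquad(2,2,3,4),\qquad(1,2,3,4).$$

We also treat singular $D$.

**Theorem B.** *Assume (U). The following are equivalent:*

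*(i) $\operatorname{im}D$ is integrable;*

*(ii) $D$ is semidefinite;*

*(iii) the extension is of nilsoliton type.*

*Moreover, whenever $\tau\ne0$, the eigenvalues are integers up to scale, with finitely many possibilities for each $n$.*

Thus for closed $N$, either one of the hypotheses $\det D\neq0$ and $\tau\ne0$ suffices for integrality and finiteness. Unimodularity is needed in Theorem B, because $(1,p,0)$ occurs on a Lie group for every real $p$ [AN, Theorem 5]. Also, $N$ need not be locally homogeneous, as circle bundles over Calabi–Yau manifolds show [AN, Theorem 4].

**Theorem C.** *Suppose $N$ is simply connected and the isometries preserving $D$ act transitively. Then $N$ has a solvable Lie group structure for which $g$ and $D$ are left-invariant and $D$ is a derivation. In particular, $M$ is an Einstein solvmanifold.*

This answers the question of [AN] for all Lie groups, and for all homogeneous spaces. Passing to the universal cover is necessary, as a flat torus with $D=\mathrm{id}$ shows.

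Two cases remain undecided here: invertible $D$ when all of (a)–(d) fail, and whether a singular indefinite $D$ can occur on a closed $N$.

## 2. A connection that does not depend on $u$

We use local orthonormal frames $(e_i)$ of eigenvectors. A subscript $i$ stands for $e_i$, and $\sum_{i\in p}$ runs over the $e_i\in V_p$. Norms of tensors are sums over all ordered indices.

For $\sigma\in\Lambda^2T^*N\otimes TN$, write $\sigma_X=\sigma(X,\cdot)$ and $\sigma_{ijk}=\langle\sigma(e_i,e_j),e_k\rangle$. Define the symmetric operator $m(\sigma)$ by
$$\langle m(\sigma)X,Y\rangle=-\tfrac12\sum_{k,l}\sigma_{Xkl}\sigma_{Ykl}+\tfrac14\sum_{k,l}\sigma_{klX}\sigma_{klY}.$$
This is the moment map of the theory of nilsolitons [L]. It is the Ricci operator when $\sigma$ is a nilpotent Lie bracket. With $S\cdot\sigma=S\sigma-\sigma(S\cdot,\cdot)-\sigma(\cdot,S\cdot)$, the definition gives
$$\operatorname{Tr}(m(\sigma)S)=\tfrac14\langle S\cdot\sigma,\sigma\rangle.\tag{2}$$

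### The connection

Let $X,Y$ be sections of $V_p,V_r$.

* If $p\ne r$, decompose the Bott-type partial connection on $V_r$ as $P_r[X,Y]=\nabla_XY+A_XY$, with $\nabla$ metric and $A_X$ symmetric.
* If $p=r$, put $\nabla_XY=P_p\nabla^g_XY$ and $A_XY=0$, where $\nabla^g$ is the Levi-Civita connection.

Then $\nabla$ is a metric connection, and both $\nabla$ and $A_X$ preserve each $V_r$. Let $T(X,Y)$ be the component of $[X,Y]$ orthogonal to $V_p+V_r$. Then
$$[X,Y]=\nabla_XY-\nabla_YX+\mu(X,Y),\qquad \mu(X,Y)=T(X,Y)+A_XY-A_YX .$$
Write $T=\sum_wT^w$, where $T^w(V_p,V_r)\subset V_{p+r-w}$. By construction, $T^0=\nu$ and $T^w(V_w,\cdot)=0$.

Let $R$ be the curvature of $\nabla$. Put
$$\rho(X,Y)=\sum_k\langle R(e_k,X)Y,e_k\rangle,\qquad h(X)=\operatorname{Tr}\mu_X=\operatorname{Tr}A_X.$$
*The objects $\nabla,A,T,\mu,\rho,h$ are the same for every $g^u$*, since $g^u$ only rescales each $V_p$ by a constant. The Ricci identity reads $\nabla^2_{X,Y}-\nabla^2_{Y,X}=R(X,Y)+\nabla_{\mu(X,Y)}$.

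The connection $\nabla'=\nabla+A$ has torsion $-T$. Its curvature $\Omega$ preserves each $V_r$ and satisfies
$$\Omega(X,Y)=R(X,Y)+[A_X,A_Y]+(\nabla_XA)_Y-(\nabla_YA)_X-A_{\mu(X,Y)},\tag{3}$$
$$\mathfrak S\,\Omega(X,Y)Z=\mathfrak S\big(T(T(X,Y),Z)-(\nabla'_XT)(Y,Z)\big).\tag{4}$$
Here $\mathfrak S$ is the cyclic sum, and (4) is the first Bianchi identity. In (3), the first two terms are skew and the others are symmetric.

For a tensor-valued one-form $\omega$, put
$$\delta_p\omega=\sum_{i\in p}\big((\nabla_i\omega)_i-h(e_i)\omega_i\big).$$
We apply this to $A$, $h$, and the endomorphism-valued forms $X\mapsto\mu_X$ and $X\mapsto\nu_X$.

**Lemma 1.** *For a scalar one-form $\omega$, $\delta_p\omega=\operatorname{div}(P_p\omega^\sharp)$. Moreover,*
$$\operatorname{ric}(X,X)=\rho(X,X)+(\nabla_Xh)(X)-\tfrac12\operatorname{Tr}\mu_X^2+\sum_p\langle(\delta_p\mu)X,X\rangle+\langle m(\mu)X,X\rangle.\tag{5}$$

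*Proof.* We have $\nabla^g=\nabla+C$, where $\langle C_ie_j,e_k\rangle=\frac12(\mu_{ijk}-\mu_{jki}+\mu_{kij})$. Hence
$$\langle C_XX,e_k\rangle=\mu_{kXX},\qquad \sum_k\langle C_kX,e_k\rangle=-h(X).$$
The second identity gives the divergence formula.

The curvature of $\nabla^g$ is given by (3) with $C$ in place of $A$. Contracting it gives
$$\operatorname{ric}(X,X)=\rho(X,X)+(\nabla_Xh)(X)+\sum_p\langle(\delta_p\mu)X,X\rangle-\sum_k\langle C_XC_kX+C_{\mu(e_k,X)}X,e_k\rangle .$$
Let $s$ and $a$ be the symmetric and skew parts of the matrix $(\mu_{Xkl})$, and let $j=(\mu_{klX})$. Then $\langle C_kX,e_l\rangle=-s_{kl}-\frac12j_{kl}$ and $\langle C_Xe_l,e_k\rangle=-a_{kl}+\frac12j_{kl}$. So the last sum, with its sign, equals
$$-|s|^2+\tfrac14|j|^2=-\tfrac12\operatorname{Tr}\mu_X^2+\langle m(\mu)X,X\rangle.\qquad\square$$

**Lemma 2.** *The following hold:*
$$m(\nu)+\delta_0A=\tau D-\lambda\quad\text{on }V,\tag{6}$$
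$$m(T^w)+\delta_wA=0\quad\text{on }V_r\qquad(w\ne0,\ r\ne w),\tag{7}$$
$$\delta_wh=\tfrac14\big(|T^w|^2+|P_wT^w|^2\big)\qquad(w\ne0).\tag{8}$$
*If $p\ne0$ and $T^p=0$, then*
$$\delta_pA=0,\qquad\delta_p\nu=\sum_{i\in p}[A_i,\nu_i].\tag{9}$$
*If $T=\nu$, $p\ne0$, and $A_Z|_{V_p}=0$ for all $Z\in V_{2p}$, then*
$$\rho(X,X)+(\nabla_Xh)(X)=|A_X|^2\qquad(X\in V_p).\tag{10}$$

*Proof.* Apply the polarization of (5) to $g^u$ and the vectors $e^{-ru}X$, $e^{-su}Y$, where $X\in V_r$ and $Y\in V_s$. Say that a term has *weight* $w$ if it depends on $u$ through the factor $e^{-wu}$. The weights are as follows.

* The first three terms of (5) have weight $r+s$.
* The term $\langle(\delta_q\mu)X,Y\rangle$ has weight $2q+r-s$.
* A component $\mu_{ijk}$ has weight $p_i+p_j-p_k$, where $De_i=p_ie_i$.

By (1), the terms of each nonzero weight sum to zero, and those of weight zero sum to $\langle(\tau D-\lambda)X,Y\rangle$.

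First let $r=s$. Then $\langle(\delta_q\mu)X,Y\rangle=\langle(\delta_qA)X,Y\rangle$. In $m(\mu)$, the two contributions $\mp\frac12\sum_k\langle A_kX,A_kY\rangle$ cancel, leaving
$$\langle m(\mu)X,Y\rangle=\sum_w\langle m(T^w)X,Y\rangle-\tfrac12\langle A_X,A_Y\rangle.$$
Each $m(T^w)$ preserves $V_r$. So weight $2w$, for $w\ne r$, gives (6) and (7).

Sum the traces of (7) over $r\ne w$, noting that $\delta_wA$ vanishes on $V_w$. Since $(1-P_w)\cdot T^w=-T^w-P_wT^w$, equation (2) gives (8).

Under the hypotheses of (10), weight $2p$ with $r=s=p$ gives
$$\rho(X,X)+(\nabla_Xh)(X)=\tfrac12\operatorname{Tr}\mu_X^2+\tfrac12|A_X|^2.$$
Also $\operatorname{Tr}\mu_X^2=|A_X|^2-2\sum_{j\in p}\langle A_{\nu(X,e_j)}X,e_j\rangle=|A_X|^2$. This proves (10).

The first equation of (9) follows from (7). The second is trivial on $V_0$. So take $r\ne0$ and $s=r+p$, and collect the terms of weight $p$. Note that $r+s\neq p$.

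Since $T^p=0$, the divergence terms contribute $\frac12\langle(\delta_p\nu)X,Y\rangle$. In each product occurring in $m(\mu)$, the weights of the two factors differ by $p$, so they must be $0$ and $p$. These products contribute
$$-\tfrac12\sum_{i\in p}\langle\nu_iX,A_iY\rangle+\tfrac12\sum_{i\in p}\langle\nu_iA_iX,Y\rangle .$$
The total vanishes, which is the second equation of (9). $\square$

By (8), $T^w=0$ unless $w$ is zero or an eigenvalue. This recovers [AN, Lemma 1(iii)].

## 3. The local cases of Theorem A

Put $J(X,Y,Z)=\mathfrak S\,\nu(\nu(X,Y),Z)$. For $X\in V_p$ and $Y\in V_{-p}$ we have
$$J(X,Y,\cdot)=-[\nu_X,\nu_Y].\tag{11}$$

**Lemma 3.** *Suppose that $\nu(V,V)\subset V$, $J=0$, and $m(\nu)=\tau D-\lambda$ on $V$. Then the extension is of nilsoliton type, and $\tau D$ is positive definite on $V$.*

*Proof.* The Lie algebra $(V_x,\nu)$ has the invertible derivation $D$, so it is nilpotent [Jac]. Its Ricci operator is therefore $m(\nu)$.

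Positivity follows by Heber's argument [H]. Let $0\ne X\in V_p$ with $p\ne0$, and put $a=\nu_X$. Since $a\cdot\nu=0$, equation (2) gives
$$\tau p|a|^2=\operatorname{Tr}(m(\nu)[a,a^t])=\tfrac14|a^t\cdot\nu|^2\ge0.$$
If $a=0$, then $\langle m(\nu)X,X\rangle\ge0$, so $\tau p\ge\lambda>0$. The centre is nonzero and $D$-invariant, so this case occurs and $\tau\ne0$. Hence $\tau p>0$ in both cases. $\square$

If $\det D\ne0$, then (6) says $m(\nu)=\tau D-\lambda$. So **to prove Theorem A it suffices to show $J=0$.**

**Proof of A(a).** Take $X\in V_p$, $Y\in V_r$, $Z\in V_s$, and consider the $V_{p+r+s}$-component of (4). The left side contributes nothing, since no two eigenvalues sum to zero. The derivative terms involve only $T^{-p},T^{-r},T^{-s}$, which vanish. The quadratic terms are compositions of $T^w$ with $T^{-w}$, which vanish unless $w=0$. Hence $J=0$. $\square$

**Proof of A(b).** If $n\le3$, then $\nu$ has at most one nonzero structure constant up to skew-symmetry, and $J=0$. For $n=4$, by (a) and the list in [AN, Remark 4], it suffices to exclude the two indefinite candidates. Let $y$ be a unit section of $V_{-1}$.

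*The spectrum $(-1,1,1,2)$.* Let $z$ be a unit vector in $V_2$, and put $v=\nu(y,z)\in V_1$. Equation (6) on $V_{-1}$ gives $|v|^2=20$. On the plane $V_1$, the operator $m(\nu)$ is a scalar plus $\frac12v\otimes v$. This is not scalar, contradicting (6).

*The spectrum $(-1,1,2,3)$.* Choose unit sections $e_k$ of $V_k$. The frame $y,e_1,e_2,e_3$ is $\nabla$-parallel. Write
$$\nu(e_1,e_2)=\alpha e_3,\qquad\nu(y,e_2)=\beta e_1,\qquad\nu(y,e_3)=\gamma e_2 .$$
Equation (6) gives $\alpha^2=\gamma^2=30$ and $\beta^2=10$. Inspection of the weights shows that $T^w=0$ for $w<0$, that $T(y,e_1)=0$, and that the only possible component of $T^1$ is $\langle T(y,e_3),e_1\rangle$.

Write $A_ye_k=a_ke_k$. Equation (9) with $p=-1$ gives
$$a_2-a_1=a_3-a_2=a_1+a_2+a_3.$$
The condition $\operatorname{div}D=0$ reads $\operatorname{Tr}((D-p)A_X)=0$ for $X\in V_p$. So $2a_1+3a_2+4a_3=0$, and these equations force $A_y=0$.

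Let $a,b,c$ be the eigenvalues of $A_{e_1}$ on $y,e_2,e_3$, and let $\kappa=\alpha\gamma$, a nonzero constant. Then $[y,e_1]=-ay$, and $\operatorname{div}D=0$ gives $2a=b+2c$. For $k=2,3$, take the $e_k$-component of (4) on $(y,e_1,e_k)$. By (3) and (11),
$$y(b)=-\kappa,\qquad y(c)=\kappa,\qquad\text{and hence}\quad y(a)=\kappa/2.$$
Equation (7) with $w=1$, $r=2$ gives $e_1(b)=b(a+b+c)$. Applying $[y,e_1]=-ay$ to $b$, we get
$$-\kappa(a+b+c)+\tfrac12\kappa b=\kappa a,$$
so $2a+\frac12b+c=0$. Differentiating along $y$ gives $\frac32\kappa=0$, a contradiction. $\square$

## 4. Closed manifolds: Theorems A(c) and B

Assume (U). For closed $N$, $\int$ denotes the Riemannian integral. In general, choose $0\le\chi\in C_c^\infty(N)$ with $\int_G\chi(\gamma x)\,d\gamma=1$ for all $x$, and write $\int f=\int_N\chi f$ for $G$-invariant $f$. This is positive for continuous invariant $f\ge0$ that is not identically zero.

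For an invariant vector field $Z$, Fubini's theorem and unimodularity give
$$\int\operatorname{div}Z=-\int_NZ\chi=-\int_N\chi(x)\int_G(Z\chi)(\gamma x)\,d\gamma\,dx=0 .$$
All tensors below are invariant. By Lemma 1 we may therefore integrate by parts:
$$\int\langle\delta_p\omega,S\rangle=-\int\sum_{i\in p}\langle\omega_i,\nabla_iS\rangle.$$

Integrating (8) gives $T=\nu$. Thus (9) holds for all $p\ne0$, and (4) becomes
$$\mathfrak S\,\Omega(X,Y)Z=J(X,Y,Z)-\mathfrak S(\nabla'_X\nu)(Y,Z).\tag{12}$$
We will use the symmetry $(D,u)\mapsto(-D,-u)$, which preserves all the hypotheses.

The first step is a Bochner argument of Eells–Sampson type.

**Lemma 4.** *If $X\in V_p$, $p\ne0$ and $k/p\le1$, then $A_X|_{V_k}=0$.*

*Proof.* By symmetry assume $p>0$, and argue by downward induction on the eigenvalue $p$. The case $k=p$ holds by definition. Fix $k<p$, and put $B_X=A_X|_{V_k}$.

Let $X\in V_p$ and $Y\in V_r$ with $r\ge p$. For $Z\in V_k$, the $V_k$-component of (12) gives $\Omega(X,Y)Z=0$. For $r=p$, equation (3) and the induction hypothesis then give
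$$R(X,Y)|_{V_k}=-[B_X,B_Y],\qquad(\nabla_XB)_Y=(\nabla_YB)_X.\tag{13}$$
For $r=2p$, the induction hypothesis gives $A_YX=0$. So $\mu(X,Y)\in V_{2p}+V_{3p}$, where the one-form $B$ vanishes. Hence (3) gives
$$(\nabla_YB)_X=0\qquad(X\in V_p,\ Y\in V_{2p}).\tag{14}$$

Let $i,j$ range over $V_p$. We commute derivatives using the Ricci identity, whose torsion term vanishes by (14). Differentiating $\delta_pB=0$, we obtain
$$\sum_j\big((\nabla^2_{j,i}B)_j-h(e_j)(\nabla_iB)_j\big)=\sum_j[R(e_j,e_i),B_j]+\sum_j\big(\rho(e_i,e_j)+(\nabla_ih)(e_j)\big)B_j .$$
Pair with $B_i$, sum over $i$, and integrate by parts. Equation (10) applies by the induction hypothesis. Together with (13) it yields
$$0=\int\sum_{i,j}\Big(|(\nabla_iB)_j|^2+|[B_i,B_j]|^2+\langle A_i,A_j\rangle\langle B_i,B_j\rangle\Big).$$
The Gram matrix of the $A_i$ dominates that of the $B_i$, so the last sum is at least $\sum_{i,j}\langle B_i,B_j\rangle^2$. Thus $B_i=0$. $\square$

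The next proposition is the main step. It handles opposite eigenvalues.

**Proposition 5.** *If $\nu(V,V)\subset V$, then $J=0$.*

*Proof.* Fix $p>0$. In Steps 1–3, $X$ and $e_i$ lie in $V_p$, while $Y$ and $e_j$ lie in $V_{-p}$. By the hypothesis and Lemma 4, $\mu(X,Y)=0$. We claim that for every $r$,
$$\sum_{i,j}\langle\Omega(e_i,e_j),\nu_i\nu_j\rangle_{V_{r+p}}=\sum_{i,j}\langle\Omega(e_i,e_j),\nu_j\nu_i\rangle_{V_r},\tag{15}$$
where the subscripts indicate restriction of the endomorphisms.

Both sides vanish if $r=0$ or $r=-p$. The symmetry $D\mapsto-D$ interchanges the two sides up to a common sign and replaces $r$ by $-r-p$. So we may assume $r>-p$ and $r\ne0$. Put
$$\eta_X=\nu_X|_{V_r}\in\operatorname{Hom}(V_r,V_{r+p}).$$

*Step 1: $\nabla_Y\eta=0$.* For $Z\in V_r$, the $V_{r+p}$-component of (12) gives $(\nabla'_Y\nu)(X,Z)=0$. By Lemma 4, $A_Y$ vanishes on $V_p$, $V_r$ and $V_{r+p}$. So $\nabla_Y\eta=\nabla'_Y\eta=0$.

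*Step 2: the form $b(X,Y)=\operatorname{Tr}(\nu_Y\eta_X)$ vanishes.* Let $U=\bigoplus_{l\ge1}V_{r+lp}$. The eigenvalues of $D$ on $U$ are positive and different from $p$. So (11) and (12) give $\Omega(X,Y)=-[\nu_X,\nu_Y]$ on $U$. The trace telescopes:
$$\operatorname{Tr}_U\Omega(X,Y)=-b(X,Y).$$
Put $\theta(X)=\operatorname{Tr}_UA_X$. Since $A_Y|_U=0$, equation (3) shows that the same trace equals $-(\nabla_Y\theta)(X)$. Thus $b(X,Y)=(\nabla_Y\theta)(X)$.

Now regard $b$ as a one-form in $Y$. By Step 1 and (9),
$$(\delta_{-p}b)(X)=\sum_j\operatorname{Tr}([A_j,\nu_j]\eta_X)=0,$$
because $A_j$ vanishes on $V_r$ and $V_{r+p}$. Therefore $\int|b|^2=-\int\langle\delta_{-p}b,\theta\rangle=0$.

*Step 3: proof of (15).* Put $H=P_ph^\sharp$. By (9),
$$\sum_i(\nabla_i\eta)_i=\sum_i[A_i,\eta_i]+\eta_H .$$
Differentiate along $Y$. By Step 1 and the Ricci identity, $\nabla^2_{Y,i}\eta=-R(e_i,Y)\cdot\eta$. Hence
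$$\sum_i\big[-R(e_i,Y)-(\nabla_YA)_i,\ \eta_i\big]=\eta_W,\qquad W=\nabla_YH-\sum_iR(e_i,Y)e_i\in V_p.$$
On $V_r\oplus V_{r+p}$, equation (3) reads $\Omega(e_i,Y)=R(e_i,Y)-(\nabla_YA)_i$. So the last identity is
$$\sum_i[\Omega(e_i,Y)^t,\eta_i]=\eta_W.$$
Compose with $\nu_Y$ and take the trace on $V_r$. The right side gives $b(W,Y)=0$. Summing over $Y=e_j$ proves (15).

*Step 4.* Summing (15) over $r$ gives, for every $p>0$,
$$\sum_{i\in p,\ j\in-p}\langle\Omega(e_i,e_j),[\nu_i,\nu_j]\rangle=0.\tag{16}$$
Let $\Omega^0$ agree with $\Omega$ on the pairs $V_q\times V_{-q}$ with $q\ne0$, and vanish on all other pairs of eigenspaces. For eigenvectors $X,Y,Z\in V$, take the component of (12) whose eigenvalue is the sum of theirs. This gives $J(X,Y,Z)=\mathfrak S\,\Omega^0(X,Y)Z$.

Since $J$ is alternating, (11) and (16) yield, with indices now ranging over $V$,
$$|J|^2=3\sum_{i,j,k}\langle\Omega^0(e_i,e_j)e_k,J(e_i,e_j,e_k)\rangle=-3\sum_{i,j}\langle\Omega^0(e_i,e_j),[\nu_i,\nu_j]\rangle=0.\qquad\square$$

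Proposition 5 and Lemma 3 prove **Theorem A(c)**.

**Proof of Theorem B.** Since $T=\nu$, condition (i) is equivalent to $\nu(V,V)\subset V$. This follows from (ii), and (iii) implies (ii) by Lemma 3.

Assume (i). Then $J=0$ by Proposition 5. By (6) and Lemma 3, it remains to show $\delta_0A=0$. The argument is in the spirit of the treatment of nilpotent orbits in [BL].

Take $X\in V_0$, $Y\in V_r$ and $Z\in V_s$, with $r,s,r+s\ne0$. The $V_{r+s}$-component of (12) gives $(\nabla'_X\nu)(Y,Z)=0$. These are the only components of $\nu$, so $\nabla_X\nu=-A_X\cdot\nu$. Applying $\delta_0$ to the one-form $X\mapsto\langle A_X\cdot\nu,\nu\rangle$ and using (2), we get
$$\int\sum_{i\in0}|A_i\cdot\nu|^2=2\int\operatorname{Tr}\big(m(\nu)\,\delta_0A\big).$$
Now $\delta_0A$ vanishes on $V_0$, and $\operatorname{Tr}((\tau D-\lambda)\delta_0A)$ is a divergence. By (6), the right side therefore equals $-2\int|\delta_0A|^2$. Hence $\delta_0A=0$, which proves (iii).

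For the last assertion, let $\Sigma$ be the set of nonzero eigenvalues, with multiplicities $d_p$. Let $L\subset\mathbb R^\Sigma$ consist of the functions $\varphi$, extended by $\varphi(0)=0$, such that
$$\varphi(p)+\varphi(r)=\varphi(p+r)\quad\text{whenever }p,r\in\Sigma\text{ and }p+r\in\Sigma\cup\{0\}.$$
For $\varphi\in L$ we have $\varphi(D)\cdot\nu=0$. By (2), (6) and integration,
$$\sum_pd_p\,\varphi(p)(\tau p-\lambda)=0.$$
So the function $p\mapsto\tau p/\lambda$, which lies in $L$, is the orthogonal projection of $1$ onto $L$ for the inner product $\sum_p d_p\varphi(p)\psi(p)$. Both $L$ and this inner product are rational, and there are finitely many possibilities for them in each dimension. The assertion follows when $\tau\ne0$. $\square$

## 5. Bounded curvature and homogeneity: Theorems C and A(d)

We use two published results.

* **Gap theorem** [BLS]. Every homogeneous Riemannian $n$-manifold satisfies $|\operatorname{Rm}|\le C(n)|\operatorname{Ric}|$.
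* **Homogeneous solitons** [BL, Corollary B], [Jab, Theorem 1.1]. Every homogeneous expanding Ricci soliton is isometric to a solvable Lie group with a left-invariant metric satisfying $\operatorname{Ric}=c+E$, where $c\in\mathbb R$ and $E$ is a derivation.

Let $\Gamma$ be the group of isometries of $M$ preserving $du$. Since $\operatorname{Hess}u=g^u(D\cdot,\cdot)$, the elements of $\Gamma$ preserving $N=\{u=0\}$ also preserve $D$. The next lemma produces isometries in the $u$-direction, using Singer's idea of infinitesimal homogeneity.

**Lemma 6.** *Suppose $N$ is complete and simply connected, and $M$ has bounded curvature. Then $\Gamma$ contains a one-parameter group $f_t$ with $u\circ f_t=u+t$. If $\det D\neq0$, then $\Gamma$ is transitive.*

*Proof.* In this proof, $\nabla$ is the Levi-Civita connection of $M$. The manifold $M$ is complete and Einstein, so all $\nabla^k\operatorname{Rm}$ are bounded by Shi's estimates. Since $|du|=1$ and $\Delta u=\tau$, interior elliptic estimates in exponential charts bound all $\nabla^kdu$. Let $\mathcal T$ denote the collection of these tensors, for $k\ge0$.

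The metric of $M$ is analytic [B, Theorem 5.26], and $u$ is analytic by ellipticity. Hence a linear isometry $T_zM\to T_{z'}M$ taking $\mathcal T_z$ to $\mathcal T_{z'}$ is the differential of a unique isometry of $M$ [KN, Chapter VI, §§6–7]. This isometry lies in $\Gamma$.

The orthonormal frame $\partial_u,\ e^{-p_iu}e_i$ is parallel along the $u$-lines. Its structure functions are finite sums $\sum_we^{wu}f_w(x)$, and so are the components of every tensor in $\mathcal T$. *Such a sum is bounded for $u\in\mathbb R$ only if it is independent of $u$.*

So parallel transport along a fixed $u$-line preserves $\mathcal T$. It therefore defines isometries $f_t\in\Gamma$ with $u\circ f_t=u+t$. By uniqueness they form a continuous, hence smooth, one-parameter group.

Now suppose $\det D\ne0$. Let $F$ be an $O(n+1)$-invariant polynomial in finitely many tensors of $\mathcal T$. As a function on $M$, it is independent of $u$, and
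$$|dF|^2=\sum_ie^{-2p_iu}(e_iF)^2$$
is bounded. Thus $F$ is constant.

Invariant polynomials separate the orbits of a compact group. So any two tangent spaces admit a linear isometry matching any given finite part of $\mathcal T$. By compactness of $O(n+1)$, some linear isometry matches all of $\mathcal T$. Hence $\Gamma$ is transitive. $\square$

**Proof of Theorem C.**

*Step 1: $M$ has bounded curvature.* Each $g^u$ is homogeneous, and $|\operatorname{Ric}(g^u)|$ is independent of $u$ by (1). By the gap theorem, $\operatorname{Rm}(g^u)$ is bounded uniformly in $u$.

Put $k=\partial_ug^u=2g^u(D\cdot,\cdot)$. It has constant trace and constant norm. It is divergence-free, by (1) applied with $g^u$ as the initial metric. The variation formula [B, Theorem 1.174] therefore gives
$$\tfrac12\Delta_Lk=\partial_u\operatorname{ric}(g^u)=2g^u\big((\tau D-\lambda)D\cdot,\cdot\big),$$
where $\Delta_L$ is the Lichnerowicz Laplacian of $g^u$.

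Write $\nabla^u$ for the Levi-Civita connection of $g^u$. It follows that $(\nabla^u)^*\nabla^uk$ is uniformly bounded. Since $|k|$ is constant, $|\nabla^uk|^2=\langle(\nabla^u)^*\nabla^uk,k\rangle$ is uniformly bounded too. The Gauss and Codazzi equations, together with $R^M(\cdot,\partial_u)\partial_u=-D^2$, now bound the curvature of $M$.

*Step 2: the case $\tau\ne0$.* The isometries of Lemma 6 preserve $\partial_u$, so they have the form $f_t(u,x)=(u+t,\phi_t(x))$ with $\phi_t^*g^t=g$. If $W$ generates $\phi_t$, then $\mathcal L_Wg=-2g(D\cdot,\cdot)$. By (1),
$$\operatorname{ric}(g)=-\lambda g-\tfrac\tau2\mathcal L_Wg.$$
So $N$ is a homogeneous expanding soliton. Hence it is a simply connected solvable Lie group with $\operatorname{Ric}=c+E$ for a derivation $E$.

Exponentiating $E$ gives a soliton structure with constant $c$. If $c=-\lambda$, then $\tau D=E$ and we are done. Otherwise, the difference of the two soliton fields is homothetic and not Killing. Since $|\operatorname{Rm}|$ is constant, $N$ is then flat. So $D$ is scalar by (1), and the abelian group $\mathbb R^n$ has the required properties.

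In either case, the left translations of $N$ and the maps $(u,x)\mapsto(u+t,e^{-tD}x)$ generate a connected solvable subgroup of $\Gamma$ acting simply transitively on $M$. Here $e^{-tD}$ denotes the automorphism of $N$ with that differential.

*Step 3: the case $\tau=0$.* By Lemma 6 and the homogeneity of $N$, the group $\Gamma$ is transitive on $M$. Let $\mathbb H$ be the hyperbolic plane with metric $dv^2+e^{2\sqrt\lambda v}dy^2$. The product $M'=M\times\mathbb H$ is Einstein.

Put $u'=(u+v)/\sqrt2$ and $w=(u-v)/\sqrt2$. In these coordinates, $M'$ is the extension of $N'=\{u'=0\}$ by the endomorphism
$$D'=0\ \text{ on }\partial_w,\qquad D'=D/\sqrt2\ \text{ on }TN,\qquad D'=\sqrt{\lambda/2}\ \text{ on }\partial_y .$$
The isometries of $M'$ preserving $du'$ act transitively, so $(N',D')$ is homogeneous. Also $N'$ is simply connected and $\operatorname{Tr}D'\neq0$. By Step 2, $N'$ is a solvable Lie group on which $D'$ is a left-invariant derivation.

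This connected group acts isometrically on $M'$, preserving $u'$. By the de Rham theorem it acts by product isometries, so it preserves $du$ and $dv$ separately. An orientation-preserving isometry of $\mathbb H$ that preserves $dv$ and has a fixed point is the identity.

Fix $o\in\mathbb H$ with $v(o)=0$. It follows that the subgroup of $N'$ acting trivially on $\mathbb H$ acts simply transitively on $N\times\{o\}$. Placing the identity of $N'$ in $N\times\{o\}$, we identify $N$ with this solvable subgroup. The derivation $D'$ preserves its Lie algebra and restricts there to $D/\sqrt2$. So $D$ is a left-invariant derivation, and $M$ is a solvmanifold as in Step 2. $\square$

**Proof of A(d).** Pass to the universal cover. By Lemma 6, the hypothesis of Theorem C holds. So $N$ is a Lie group and $D$ is an invertible derivation. Then $\nu$ is the Lie bracket, and $J=0$. $\square$

## References

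[AN] D. Alekseevsky, Y. Nikolayevsky, *Einstein extensions of Riemannian manifolds*, arXiv:1810.08904. Numbering follows the arXiv version.

[B] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BL] C. Böhm, R. Lafuente, *Non-compact Einstein manifolds with symmetry*, J. Amer. Math. Soc. 36 (2023); arXiv:2107.04210.

[BLS] C. Böhm, R. Lafuente, M. Simon, *Optimal curvature estimates for homogeneous Ricci flows*, Int. Math. Res. Not. (2019); arXiv:1604.02625.

[H] J. Heber, *Noncompact homogeneous Einstein spaces*, Invent. Math. 133 (1998), 279–352.

[Jab] M. Jablonski, *Homogeneous Ricci solitons*, J. Reine Angew. Math. 699 (2015); arXiv:1109.6556.

[Jac] N. Jacobson, *A note on automorphisms and derivations of Lie algebras*, Proc. Amer. Math. Soc. 6 (1955), 281–283.

[KN] S. Kobayashi, K. Nomizu, *Foundations of Differential Geometry I*, Interscience, 1963.

[L] J. Lauret, *Einstein solvmanifolds and nilsolitons*, Contemp. Math. 491 (2009), 1–35.

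[MW] M. Martinez Wagner, *A splitting theorem for Einstein manifolds with symmetries*, arXiv:2611.09257.
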